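\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\Oinf}{\mathcal{O}_\infty}
\newcommand{\totK}{\underline{K}}
\newcommand{\Ka}{\overline{K}_1}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Main Theorem}
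\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Computable categoricity of classifiable \cstar-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which unital, simple, separable, nuclear, $\JS$-stable \cstar-algebras satisfying the UCT are computably categorical. Suppose that such an algebra is computably presentable, that its $K$-theory has finite torsion, and that it has finitely many extremal traces (possibly none), which are separated by projections. We prove that it is computably categorical if its $K$-theory has finite rank, and that it has infinite computable dimension otherwise. In particular, $\Oinf$ and the Jiang--Su algebra are computably categorical. For arbitrary $K$-groups and trace simplices, we characterize computable categoricity on a cone, outside one explicit exceptional family. The characterization consists of a finiteness condition on the $K$-groups and a Korovkin condition: each trace in the closure of the extreme boundary must be determined by its values on projections.
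\end{abstract}

\maketitle

\section*{Introduction}

Call a \cstar-algebra \emph{classifiable} if it is unital, simple, separable, nuclear and $\JS$-stable, and satisfies the Universal Coefficient Theorem (UCT). The Elliott program has shown that these algebras are determined up to isomorphism by $K$-theory and traces; see \cite{CGSTW} for a proof and the history. In computable structure theory, the corresponding uniqueness problem is whether an algebra is \emph{computably categorical}, meaning that any two of its computable presentations are computably isomorphic.

Eagle, Goldbring, McNicholl and Miller proved that UHF algebras are computably categorical \cite{UHF}. They later did the same for the Cuntz algebras $\mathcal{O}_n$ with $n$ finite, and asked about $\Oinf$ \cite[Theorem 4.4 and Question 4.6]{EffNuc}. On the other hand, some AF algebra is not computably categorical \cite[Corollary 11.3]{AF}. In this paper, we look for the dividing line within the whole classifiable class.

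We use the usual variants of the notion. The \emph{computable dimension} of $A$ is its number of computable presentations up to computable isomorphism. We say that $A$ is \emph{computably categorical on a cone} if there is an oracle $X_0$ such that, for all $X\geq_T X_0$, any two $X$-computable presentations of $A$ are $X$-computably isomorphic. If $A$ is computably presentable and we can take $X_0=\emptyset$, then $A$ is \emph{relatively computably categorical}. Rank always means torsion-free rank, and $K_*=K_0\oplus K_1$.

Our main results are the following.

\begin{maintheorem}\label{mthm:eff}
Let $A$ be a computably presentable classifiable \cstar-algebra such that the torsion subgroup of $K_*(A)$ is finite. Suppose that $A$ has finitely many extremal traces (possibly none) and that $K_0(A)$ separates the traces. The following are equivalent:
\begin{enumerate}
\item $A$ is computably categorical.
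\item $A$ is relatively computably categorical.
\item $K_*(A)$ has finite rank.
\end{enumerate}
If these conditions fail, then $A$ has infinite computable dimension.
\end{maintheorem}

The hypotheses on traces are automatic for Kirchberg algebras and for algebras with a unique trace. Thus $\Oinf$ is computably categorical, which answers the question above. So are $\JS$, the simple Cuntz--Krieger algebras, and the irrational rotation algebras with computable angle.

In general, finite rank is not the right condition. Let $\rho:K_0(A)\to\Aff T(A)$ be the pairing with traces. We say that $A$ satisfies the \emph{Korovkin condition} if
\[
\tau\in\overline{\partial_eT(A)},\quad \sigma\in T(A),\quad \sigma|_{K_0(A)}=\tau|_{K_0(A)}\quad\Longrightarrow\quad\sigma=\tau .
\]
We call $A$ \emph{exceptional} if $\rho(K_0(A))$ is a discrete subgroup of $\Aff T(A)$ of infinite rank. This cannot happen if $A$ has finitely many extremal traces, has real rank zero, or absorbs a UHF algebra, or if $K_0(A)$ has finite rank. Finally, \emph{tightness} is an explicit finiteness condition on countable abelian groups (Definition \ref{def:tight}). For groups with finite torsion it just means finite rank.

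\begin{maintheorem}\label{mthm:cone}
Let $A$ be a classifiable \cstar-algebra that is not exceptional. The following are equivalent:
\begin{enumerate}
\item $A$ is computably categorical on a cone.
\item $K_0(A)$ and $K_1(A)$ are tight, and $A$ satisfies the Korovkin condition.
\item There is a finite set $P_0\subseteq K_*(A)$ such that every approximate endomorphism of $A$ fixing $P_0$ is asymptotic to a sequence of automorphisms.
\end{enumerate}
\end{maintheorem}

Condition (3), whose terms are defined in Subsection \ref{sub:approx}, does not mention computability. It is an analogue of Korovkin's theorem that positive operators on $C[0,1]$ converge to the identity once they do so on $1$, $t$ and $t^2$ \cite{AC}.

The criterion is not a bound on the size of the trace simplex. It fails when $K_0(A)=\Z$ and $A$ has two extremal traces. Yet every finite-dimensional compact metrizable space is the extreme boundary of an algebra that satisfies it. It also shows that an infinite-dimensional unital simple AF algebra is computably categorical on a cone exactly when its $K_0$ group has finite rank; UHF algebras are the case of rank one. We do not classify the exceptional algebras, but Example \ref{ex:exceptional} shows that they must be excluded. Theorem \ref{thm:relative} gives an oracle-free form of (2)$\Rightarrow$(1) that allows infinite-dimensional simplices.

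Our proofs draw on several earlier ideas. Main Theorem \ref{mthm:eff} parallels the theorem of Nurtazin and Goncharov that a computable torsion-free abelian group is computably categorical exactly when it has finite rank (see \cite{Melnikov}). Condition (3) plays the role of a Scott family \cite{AK}. Proposition \ref{prop:seq} adapts the trace-kernel method of \cite{Schafhauser, CGSTW} to non-simple codomains, and passing from sequence algebras to local statements goes back at least to \cite{DE}. We make the local statement effective by applying it to universal c.e.\ presented algebras. That traces can be a source of non-computability for classifiable algebras was shown by Eagle \cite{Eagle}.

Section \ref{sec:prelim} collects background. Section \ref{sec:unique} proves an effective uniqueness theorem, and Section \ref{sec:tight} treats tight groups. Sections \ref{sec:pos} and \ref{sec:neg} contain the positive and negative results, and Section \ref{sec:main} assembles them and gives examples. For presentations we follow \cite{Fox, UHF}. Except for ideals, all \cstar-algebras are unital, and homomorphisms between them are unital $*$-homomorphisms unless we say otherwise. Throughout, $A$ is classifiable.

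\section{Preliminaries}\label{sec:prelim}

\subsection{Approximate endomorphisms}\label{sub:approx}

The unit is a computable point of any computable presentation: apply functional calculus to a rational point close to it. We therefore allow constant terms in rational $*$-polynomials. The norm of a tuple is the maximum of the norms of its entries.

Fix a presentation $A^\#$ with special points $a_0,a_1,\ldots$, rescaled so that $\norm{a_i}<1$. List the pairs $(q,s)$ with $q$ a rational $*$-polynomial, $s\in\Q$ and $\norm{q(\bar a)}<s$, effectively if $A^\#$ is computable. Let $A_m$ be the universal \cstar-algebra generated by contractions $x_0,x_1,\ldots$ subject to the first $m$ relations $\norm{q(\bar x)}\leq s$. Then $A=\varinjlim A_m$, and we write $\pi:A_m\to A$ for the quotient maps. We regard elements of $A_m$ as elements of all later $A_{m'}$, and rational points of $A^\#$ as elements of $A_0$.

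A finite tuple of strict contractions in $A$ \emph{defines} a homomorphism $A_m\to A$ if it covers the variables in the first $m$ relations and satisfies them strictly. The remaining generators are sent to $0$. This is an open condition, and it is c.e.\ for rational tuples in a computable presentation.

An algebra given by a c.e.\ list of generators and norm relations has a c.e.\ presentation \cite[Theorem 3.3]{Fox}. Suppose $D$ has a c.e.\ presentation. Then $K$-classes are represented by computable projections and unitaries, and equality of classes is c.e.; see \cite{UHF}, and for unitaries search for a polygonal homotopy. Moreover, $T(D)$ is effectively compact, since it is cut out of a product of discs by a c.e.\ list of closed conditions.

\begin{definition}
An \emph{approximate endomorphism} of $A$ is a sequence of homomorphisms $\phi_n:A_{m(n)}\to A$ with $m(n)\to\infty$.
\end{definition}

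Such a sequence induces a homomorphism from $A$ to $A_\infty=\prod_nA/\bigoplus_nA$. Every homomorphism $A\to A_\infty$ arises in this way, as one sees by lifting the generators. For $a\in A$, the sequence $\phi_n(a)$ is defined up to a null sequence, and $\norm{\phi_n(a)}\to\norm{a}$ because $A$ is simple. By continuity of $K$-theory, $\phi_{n*}(g)$ is defined for all large $n$ when $g\in K_*(A)$.

Write $\hat a\in\Aff T(A)$ for evaluation at a self-adjoint element $a$. If there are no traces, then $\Aff T(A)=0$. We say that $(\phi_n)$
\begin{itemize}
\item \emph{fixes} $g$ if $\phi_{n*}(g)=g$ for all large $n$;
\item \emph{preserves traces} if $\widehat{\phi_n(a)}\to\hat a$ uniformly, for all self-adjoint $a$;
\item is \emph{asymptotic to automorphisms} if there are $\alpha_n\in\Aut(A)$ such that $\phi_n(a)-\alpha_n(a)\to0$ for all $a$.
\end{itemize}

\subsection{Classification}

We recall the invariants of \cite[Sections 2 and 3]{CGSTW}. The invariant $KT_u(D)$ consists of $K_*(D)$, $[1]$, $\Aff T(D)$ and $\rho$. The \emph{total invariant} has two more components.

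The first is total $K$-theory $\totK(D)$. It includes the groups $K_i(D;\Z/r)$, the maps induced by changes of coefficients, and the exact sequences
\[
0\to K_i(D)/r\xrightarrow{\ \mu\ }K_i(D;\Z/r)\xrightarrow{\ \nu\ }K_{i+1}(D)[r]\to0 .
\]
Write a finite graded subgroup $W\subseteq K_*(A)$ as $\bigoplus_l\langle t_l\rangle$, with $t_l$ homogeneous of order $r_l$. Choose $\eta_l\in K_*(A;\Z/r_l)$ with $\nu\eta_l=t_l$. The $\nu$-images of the coefficient changes of $\eta_l$ to $\Z/r$ exhaust $\langle t_l\rangle[r]$. Hence:
\begin{equation}\label{eq:gen}
\text{if }\nu\xi\in W,\text{ then }\xi=\mu(x)+(\text{a sum of coefficient changes of the }\eta_l)
\end{equation}
for some $x\in K_*(A)$.

The second is $\Ka(D)$, the quotient of $U_\infty(D)$ by its closed commutator subgroup. The kernel of $\Ka(D)\to K_1(D)$ is the image of the map $\Th:\Aff T(D)\to\Ka(D)$, $\hat h\mapsto[e^{2\pi ih}]$, and $\Th\circ\rho=0$. There are natural maps $\zeta:K_0(D;\Z/r)\to\Ka(D)$ that lift $\nu$ and satisfy $\zeta\mu(x)=\Th(\rho(x)/r)$. Morphisms of the total invariant must commute with all the maps just listed.

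\begin{fact}\label{fact:class}\
\begin{enumerate}
\item Two embeddings of a separable nuclear UCT algebra into $A$ that agree on the total invariant are approximately unitarily equivalent.
\item Every automorphism of the total invariant of $A$, and every automorphism of $KT_u(A)$, is induced by an automorphism of $A$.
\item Every morphism $KT_u(A)\to KT_u(A_\infty)$ is induced by a homomorphism $A\to A_\infty$.
\end{enumerate}
\end{fact}

These are proved in \cite[Theorem B and Sections 3 and 9]{CGSTW}. For purely infinite $A$, item (3) follows from the UCT and the existence theorem of \cite{Gabe}, applied to a separable subalgebra of $A_\infty$.

We also use the following standard facts.
\begin{itemize}
\item $A$ is either purely infinite, or stably finite with stable rank one and strict comparison by traces \cite{Rordam}. In both cases $U(A)\to K_1(A)$ is onto, and $[p]=[p']$ implies $p\oplus1\sim p'\oplus1$.
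\item Every $f\in\Aff T(A)$ equals $\hat b$ for some $b$ with $\norm{b}$ arbitrarily close to $\norm{f}$ \cite{CP}.
\item If $A$ is finite and $\hat h=0$, then $h=\sum_{i=1}^7(y_iz_i-z_iy_i)$ with $\norm{y_i}\norm{z_i}\leq C\norm{h}$, for a universal constant $C$ \cite[Theorem 1.1]{NR}.
\item Let $\mathcal{D}$ be $\JS$ or $\Oinf$. If $E$ is separable and $\mathcal{D}$-stable, then $E\to E\otimes\mathcal{D}$ is approximately unitarily equivalent to an isomorphism. Inductive limits of sequences of such algebras are $\mathcal{D}$-stable \cite{TW}.
\end{itemize}

\begin{lemma}\label{lem:comm}
A unitary $u\in M_n(A)$ whose class in $\Ka(A)$ is zero is a limit of commutators $vwv^*w^*$ of unitaries in $M_n(A)$.
\end{lemma}

\begin{proof}
Since $M_n(A)$ is classifiable, we may assume $n=1$. Take a self-adjoint $h\in\JS$ with spectrum $[-\frac12,\frac12]$ and Lebesgue distribution \cite[Theorem 2.1]{Rordam}, and set $z=e^{2\pi ih}$. The unitaries $u\otimes z$ and $1\otimes z$ have full spectrum, are Haar distributed under every trace on $A\otimes\JS$, and vanish in $\Ka$. The embeddings of $C(\mathbb{T})$ that they define therefore agree on the total invariant. By Fact \ref{fact:class}(1), $u\otimes 1=\lim_jv_j(1\otimes z)v_j^*(1\otimes z)^*$ for some unitaries $v_j$. Now use $\JS$-stability.
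\end{proof}

\begin{lemma}\label{lem:seqK}
Consider the natural map $K_i(A_\infty)\to\prod_nK_i(A)/\bigoplus_nK_i(A)$. For $i=0$ it is injective, and its image consists of the $\rho$-bounded sequences. For $i=1$ it is surjective with divisible kernel. Consequently, a class whose components are eventually divisible by $r$ is divisible by $r$.
\end{lemma}

\begin{proof}
For $i=0$, injectivity follows from $p\oplus1\sim p'\oplus1$. If $\norm{\rho(x)}<M$, then $x+M[1]$ is the class of a projection in $M_{2M}(A)$, which identifies the image.

For $i=1$, surjectivity is clear. Represent an element of the kernel by unitaries $u_n\in M_k(A)$, and write $[u_n]=\Th(\hat h_n)$ in $\Ka(A)$. By Lemma \ref{lem:comm}, the element is also represented by $(e^{2\pi ih_n})_n$. This is the $r$-th power of $(e^{2\pi ih_n/r})_n$, whose class is again in the kernel.
\end{proof}

\begin{proposition}\label{prop:exist}
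Let $G_1\subseteq G_2\subseteq\cdots$ be finitely generated graded subgroups that contain $[1]$ and exhaust $K_*(A)$. Let $\lambda_n:G_n\to K_*(A)$ be graded homomorphisms fixing $[1]$, and let $\Phi_n$ be unital positive operators on $\Aff T(A)$. Suppose that $\rho\lambda_n(g)-\Phi_n\rho(g)\to0$ for all $g\in K_0(A)$. Then there is an approximate endomorphism $(\phi_n)$ such that $\phi_{n*}(g)=\lambda_n(g)$ for each $g$ and all large $n$, and $\widehat{\phi_n(a)}-\Phi_n(\hat a)\to0$ for each self-adjoint $a$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:seqK}, $(\lambda_n)$ lifts to a homomorphism $K_*(A)\to K_*(A_\infty)$. Suppose $A$ is finite. Given $f\in\Aff T(A)$, choose $b_n$ with $\hat b_n=\Phi_n(f)$ and $\norm{b_n}\leq\norm{f}+1/n$. By the facts above, a bounded self-adjoint sequence $(c_n)$ with $\hat c_n\to0$ is a sum of commutators in $A_\infty$. Hence $f\mapsto\widehat{(b_n)}$ is a well-defined linear map into $\Aff T(A_\infty)$ that is compatible with $\rho$. It is unital and contractive, so it is positive. In either case, Fact \ref{fact:class}(3) now applies.
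\end{proof}

\section{Effective uniqueness}\label{sec:unique}

Our goal is to show that finitely much of the invariant controls a homomorphism $A_m\to A$ on a finite set, and that we can compute how much is needed.

For $j\geq1$, choose a projection $p_j$ and a unitary $u_j$ in matrix algebras over $A_j$, a self-adjoint $h_j\in A_j$, and a class $\xi_j$ in some $K_*(A_j;\Z/r)$. We require that, after applying $\pi$, the $p_j$ generate $K_0(A)$, the $u_j$ represent all of $K_1(A)$, the $h_j$ are dense in $A_{sa}$, and the $\xi_j$ together with $K_*(A)$ generate $\totK(A)$ under its operations. If $A^\#$ is computable, we take the first three lists to be computable. If $K_*(A)$ has finite torsion, we use \eqref{eq:gen} to make all but finitely many $\xi_j$ zero.

For $y\in\Ka(A)$, set $|y|=\inf\{\norm{f}:\Th(f)=y\}\in[0,\infty]$. Let $\phi,\psi:A_m\to A$ be homomorphisms, with $m\geq k$. If they disagree on $[p_j]$ or $\xi_j$ for some $j\leq k$, set $d_k(\phi,\psi)=\infty$. Otherwise, set
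\[
d_k(\phi,\psi)=\max_{j\leq k}\max\Bigl\{\bigl\|\widehat{\phi(h_j)}-\widehat{\psi(h_j)}\bigr\|,\ \bigl|[\phi(u_j)]-[\psi(u_j)]\bigr|\Bigr\}.
\]

\begin{theorem}\label{thm:unique}
For every tuple $\bar c$ of rational points and every rational $\epsilon>0$, there is a $k$ such that, whenever $d_k(\phi,\psi)<1/k$, some unitary $w\in A$ satisfies $\norm{w\phi(\bar c)w^*-\psi(\bar c)}<\epsilon$. If $A^\#$ is computable and $K_*(A)$ has finite torsion, then $k$ can be computed from $\bar c$ and $\epsilon$.
\end{theorem}

We first need a uniqueness statement for codomains that may be neither simple nor nuclear. We say that $D$ has \emph{strict comparison} if $a\precsim b$ whenever $a,b\in D_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(D)$.

\begin{proposition}\label{prop:seq}
Let $B=\prod_kB_k/\bigoplus_kB_k$, with each $B_k$ separable. If $A$ is purely infinite, assume each $B_k$ is $\Oinf$-stable. If $A$ is finite, assume each $B_k$ is $\JS$-stable, has a trace, and has strict comparison. Let $\phi,\psi:A\to B$ agree on $\totK(A)$ and on the limit traces of $B$. Suppose that every class in $K_1(A)$ contains a unitary $u$ for which $\phi(u)\psi(u)^*$ is a commutator of unitaries. Then $\phi$ and $\psi$ are approximately unitarily equivalent.
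\end{proposition}

\begin{proof}
By a diagonal argument, each separable subalgebra of $B$ lies in a separable subalgebra that is $\Oinf$-stable, respectively $\JS$-stable. We also use that $KL(A,D)=\Hom_\Lambda(\totK(A),\totK(D))$ for separable $D$ \cite{DL}.

Suppose $A$ is purely infinite. Corestrict $\phi$ and $\psi$ to a separable $\Oinf$-stable subalgebra in which they already agree on $\totK(A)$. Full nuclear $\Oinf$-stable unital maps with the same $KL$-class are approximately unitarily equivalent \cite[Section 8]{Gabe}, so we are done.

Suppose $A$ is finite. Let $J\subseteq B$ be the ideal of sequences with $\sup_{\tau\in T(B_k)}\tau(b_k^*b_k)\to0$. Then $Q=B/J$ is the tracial reduced product of the uniform tracial completions of the $B_k$. These completions are factorial, of type $\mathrm{II}_1$, and have property $\Gamma$. Let $\Sigma$ be the closed convex hull of the limit traces. By \cite[Theorem D and Section 7]{TC}:
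\begin{itemize}
\item every unitary in a matrix algebra over $Q$ is an exponential;
\item evaluation on traces is an isomorphism $K_0(Q)\to\Aff(\Sigma)$;
\item two homomorphisms $A\to Q$ that agree on $\Sigma$ are unitarily equivalent.
\end{itemize}
Unitaries lift from $Q$ to $B$, so after conjugating $\psi$ we may assume $\phi=\psi$ modulo $J$. Each $\phi(u)\psi(u)^*$ in the hypothesis is now a product of two commutators.

We claim that the map $\totK(A)\to\totK(J)$ induced by the Cuntz pair $(\phi,\psi)$ is zero. Its composition with $\totK(J)\to\totK(B)$ is $\phi_*-\psi_*=0$. Since $K_1(Q)=0$ and $K_*(Q;\Z/r)=0$, the map $\totK(J)\to\totK(B)$ is injective on every component except possibly $K_1(J)$. It remains to show that $v=\phi(u)\psi(u)^*$ is zero in $K_1(J)$. After enlarging the matrices, $v$ is a product of commutators of unitaries connected to $1$. So there is a piecewise smooth path from $1$ to $v$ whose de la Harpe--Skandalis determinant vanishes on every trace. Its image over $Q$ is a loop, whose class in $K_0(Q)$ vanishes on $\Sigma$ and is therefore zero. The boundary map sends this class to $[v]$, which proves the claim.

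Next, let $a=(a_k)\in J_+$ and $\epsilon>0$. Uniformly in $\tau\in T(B_k)$, we have $d_\tau((a_k-\epsilon)_+)\to0$ and $d_\tau((\epsilon-a_k)_+)\to1$. Strict comparison gives $x\in J$ with $x^*x=(a-2\epsilon)_+$ and $xx^*\perp x^*x$. This is the Hjelmborg--R{\o}rdam criterion for stability \cite{HR}. By closing off under countably many conditions, we find a separable $\JS$-stable $E\subseteq B$ containing both ranges such that $I=E\cap J$ is nonzero and stable, and such that $(\phi,\psi)$ induces zero in $\totK(I)$. Its class in $KL(A,I)$ is then zero.

We finish with two results from \cite[Section 5]{CGSTW}. First, since $I$ is stable and $\JS$-stable and $A$ is simple and nuclear, every unital map $A\to\mathcal{M}(I)$ becomes absorbing after adding a zero summand. Second, a Cuntz pair of absorbing representations with trivial $KL$-class becomes, after tensoring with $1_\JS$, approximately unitarily equivalent by unitaries in the minimal unitization of the ideal tensored with $\JS$. We obtain unitaries $w_n\in M_2(E\otimes\JS)$ with
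\[
w_n\bigl((\phi(a)\otimes1)\oplus0\bigr)w_n^*\to(\psi(a)\otimes1)\oplus0\qquad(a\in A).
\]
Taking $a=1$ shows that the upper left corners of the $w_n$ are asymptotically unitary. So $\phi\otimes1$ and $\psi\otimes1$ are approximately unitarily equivalent in $E\otimes\JS$. As $E$ is $\JS$-stable, the same holds for $\phi$ and $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
If $d_k(\phi,\psi)<1/k$, then the following hold for $j\leq k$, by Lemma \ref{lem:comm} and the facts preceding it.
\begin{enumerate}
\item[(W1)] $\phi(p_j)\oplus1\sim\psi(p_j)\oplus1$.
\item[(W2)] $\phi(u_j)\psi(u_j)^*$ is within $7/k$ of a commutator of unitaries of the same matrix size.
\item[(W3)] If $A$ is finite, then $\phi(h_j)-\psi(h_j)$ is within $1/k$ of a sum of seven additive commutators, of elements whose norms have a bound computable from $j$.
\end{enumerate}

Suppose that no $k$ works. A sequence of counterexamples induces $\phi,\psi:A\to A_\infty$. By (W1)--(W3), these agree on $K_*(A)$ and on limit traces, and each $\phi(u_j)\psi(u_j)^*$ is a commutator. The class $\phi_*\xi_j-\psi_*\xi_j$ is killed by $\nu$, so it equals $\mu(x)$ for some $x\in K_*(A_\infty)$. Its components are eventually zero, so those of $x$ are eventually divisible by the relevant $r$. By Lemma \ref{lem:seqK}, $\mu(x)=0$. Thus $\phi$ and $\psi$ agree on $\totK(A)$, and Proposition \ref{prop:seq} gives a contradiction.

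Now suppose that $A^\#$ is computable and the torsion is finite. Only finitely many $\xi_j$ are nonzero. So there are a rational tuple $\bar c_0$ and a rational $\delta_0>0$ such that any two homomorphisms on $A$ that are within $\delta_0$ on $\bar c_0$ agree on all $\pi_*\xi_j$. Let $k_0$ work for $(\bar c_0,\delta_0)$. These data are fixed once and for all.

For $k\geq k_0$, let $D_k$ be the universal algebra generated by two homomorphic images $\iota_1(A_k)$ and $\iota_2(A_k)$, together with witnesses to (W1)--(W3) for the pair $(\iota_1,\iota_2)$, subject also to $\norm{\iota_1(\bar c_0)-\iota_2(\bar c_0)}\leq\delta_0$. The $D_k$ are uniformly c.e.\ presented. If $d_k(\phi,\psi)<1/k$, then after conjugating $\psi$ the pair $(\phi,\psi)$ extends to a homomorphism $D_k\to A$.

If $A$ is purely infinite, set $B_k=D_k\otimes\Oinf$. If $A$ is finite, we force strict comparison as follows. Let $f_\gamma$ be the continuous function that is $0$ on $[0,\gamma]$, is $1$ on $[2\gamma,\infty)$, and is linear in between. Given a c.e.\ presented $D$, consider positive contractions $a,b$ from an effective dense list, and rationals $\gamma,\delta>0$, such that
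\[
\tau(f_\gamma(a))<\tau(f_\delta(b))\qquad\text{for all }\tau\in T(D).
\]
This condition is c.e., since $T(D)$ is effectively compact. Form $D^+$ by freely adjoining, for each such quadruple, an element $y$ with $\norm{y}\leq\delta^{-1/2}$ and $\norm{y^*by-a}\leq3\gamma$. Every homomorphism from $D$ to a finite classifiable algebra extends to $D^+$, because $(a-2\gamma)_+\precsim(b-\delta)_+$ holds there. Let $B_k$ be the limit of
\[
D_k\to D_k^+\otimes\JS\to(D_k^+\otimes\JS)^+\otimes\JS\to\cdots.
\]
It is $\JS$-stable. Every homomorphism $D_k\to A$ extends to $B_k\to A\otimes\JS^{\otimes\infty}$, and the pair $(\pi,\pi)$ shows that $B_k$ has a trace.

To check strict comparison, suppose that positive contractions $a,b\in B_k$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau$, and let $\gamma>0$. By compactness, the displayed inequality holds on $T(B_k)$ for some $\delta$. By compactness again, it holds at some finite stage for close approximations of $a$ and $b$. The next stage then contains $y$ with $\norm{y^*by-a}<4\gamma$.

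In both cases the $B_k$ are uniformly c.e.\ presented, since $\JS$ and $\Oinf$ are computably presentable \cite{Fox, Goldbring}. The maps $A\to\prod B_k/\bigoplus B_k$ induced by $\iota_1$ and $\iota_2$ satisfy the hypotheses of Proposition \ref{prop:seq}. Hence, for some $k$, there is a unitary $w\in B_k$ with $\norm{w\iota_1(\bar c)w^*-\iota_2(\bar c)}<\epsilon$. This condition is c.e., so we can search for such a $k$. For this $k$, any pair with $d_k(\phi,\psi)<1/k$ is conjugate to within $\epsilon$ on $\bar c$ in $A\otimes\Oinf$ or $A\otimes\JS^{\otimes\infty}$, and therefore in $A$.
\end{proof}

The next lemma shows that the parts of $d_k$ not seen by $K_*$ and traces can be corrected by an automorphism. We call an automorphism \emph{neutral} if it acts trivially on $K_*(A)$ and $T(A)$.

\begin{lemma}\label{lem:correct}
For each $k$, there are $m\geq k$ and finite sets $P\subseteq K_*(A_m)$ and $H\subseteq(A_m)_{sa}$ with the following property. If $\phi:A_m\to A$ agrees with $\pi$ on $P$, then some neutral $\alpha$ satisfies
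\[
d_k(\alpha\phi,\pi)\leq\max_{h\in H}\bigl\|\widehat{\phi(h)}-\widehat{\pi(h)}\bigr\|.
\]
If $A^\#$ is computable and $K_*(A)$ has finite torsion, then a bound on $|P|$ can be computed from $k$. If also $K_*(A)$ has finite rank, then $m$, $P$ and $H$ can be computed from $k$.
\end{lemma}

\begin{proof}
Choose words $v_1,\ldots,v_s$ in $u_1,\ldots,u_k$ whose classes in $K_1(A)$ form a basis, modulo torsion, of the group generated by the $\pi_*[u_j]$. Since $\zeta$ lifts $\nu$, for large $m$ we have equations
\begin{equation}\label{eq:det}
[u_j]=\sum_in_{ji}[v_i]+\zeta(\xi'_j)+\Th(\hat h'_j)\quad\text{in }\Ka(A_m)\qquad(j\leq k).
\end{equation}
Let $W$ be a finite graded subgroup of $K_*(A)$ containing the images of $\nu\xi_j$ and $\nu\xi_j'$ for $j\leq k$. Take $t_l$ and $\eta_l$ as in \eqref{eq:gen}. Enlarge $m$ so that the $\eta_l$ lift to $A_m$ and the expressions \eqref{eq:gen} for $\xi_j$ and $\xi'_j$ hold over $A_m$. Let $P$ consist of the classes $[p_j]$, $[u_j]$ and $\nu\eta_l$, and the classes $x$ in those expressions. Let $H$ consist of the $h_j$ and $h'_j$.

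Suppose $\phi$ agrees with $\pi$ on $P$, and abbreviate $K_i(A)$ to $K_i$. Then $\phi_*\eta_l-\pi_*\eta_l=\mu(y_l)$ for some $y_l$. The restriction map
\[
\Ext(K_{i+1},K_i)\to\Ext(W\cap K_{i+1},K_i)=\bigoplus_{t_l\in K_{i+1}}K_i/r_l
\]
is onto. So there are extensions $0\to K_i\to E_i\to K_{i+1}\to0$ whose connecting maps $\partial:K_{i+1}[r]\to K_i/r$ send $t_l$ to $y_l$ when $r=r_l$. Here $\partial t=r\tilde t$, where $\tilde t\in E_i$ lifts $t$. The formula $\underline\beta(\xi)=\xi+\mu\partial\nu\xi$ defines an automorphism of $\totK(A)$ that is the identity on $K_*$. We have $\phi_*=\underline\beta\pi_*$ on the $\eta_l$, and hence on the $\xi_j$ and $\xi'_j$.

Extend $\rho$ to $\tilde\rho:E_0\to\Aff T(A)$, and set $\theta_0(t)=\Th(\tilde\rho(\tilde t))$ for $t\in K_1$. The formula for $\zeta\mu$ gives $\zeta\underline\beta(\xi)-\zeta(\xi)=\theta_0(\nu\xi)$. The image of $\Th$ is divisible, so there is a homomorphism $\theta$ from $K_1$ to this image that agrees with $\theta_0$ on torsion and satisfies $\theta(\pi_*[v_i])=[\phi(v_i)]-[\pi(v_i)]$. Together, $\underline\beta$, the map $\id+\theta$ on $\Ka(A)$, and the identity on $\Aff T(A)$ form an automorphism of the total invariant. Let $\beta\in\Aut(A)$ induce it. By \eqref{eq:det},
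\[
[\phi(u_j)]-[\beta\pi(u_j)]=\Th\bigl(\widehat{\phi(h'_j)}-\widehat{\pi(h'_j)}\bigr),
\]
so $\alpha=\beta^{-1}$ is as required.

If the torsion is finite, let $W$ be all of it, and choose the $\xi'_j$ from a fixed finite set containing one $\nu$-preimage of each torsion element of $K_1$. Then $P$ consists of a fixed finite set and the $2k$ classes $[p_j]$ and $[u_j]$. Each of the finitely many $\zeta(\xi'_j)$ is the class of a computable unitary. Indeed, $\zeta$ is given by the endpoints and the determinant of a unitary path representing $\xi'_j$, and this path can be taken piecewise exponential with computable data.

If the rank is also finite, we can compute linear relations modulo torsion in $K_1$, by expressing multiples of classes in terms of a fixed maximal independent set. This yields the $v_i$ and $n_{ji}$. We then find $m$, $\xi'_j$ and $h'_j$ by searching for polygonal homotopies.
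\end{proof}

Combining Theorem \ref{thm:unique} with Lemma \ref{lem:correct} gives the following.

\begin{corollary}\label{cor:local}
For all $\bar c$ and $\epsilon$, there are $m$, $P$, $H$ as above and $\eta>0$ with the following property. If $\phi:A_m\to A$ agrees with $\pi$ on $P$ and $\norm{\widehat{\phi(h)}-\widehat{\pi(h)}}<\eta$ for $h\in H$, then $\norm{\phi(\bar c)-\alpha\pi(\bar c)}<\epsilon$ for some neutral $\alpha$. These data are computable from $\bar c$ and $\epsilon$ if $A^\#$ is computable and $K_*(A)$ has finite rank and finite torsion.
\end{corollary}

\section{Tight groups}\label{sec:tight}

\begin{definition}\label{def:tight}
A countable abelian group $G$ is \emph{tight} if it has a finitely generated subgroup $F$ such that:
\begin{enumerate}
\item[(a)] $G/F$ is torsion;
\item[(b)] no proper direct summand of $G$ contains $F$;
\item[(c)] for each prime $p$, either $G[p]$ is finite, or the $p$-component of $G/F$ has no nonzero element of infinite height.
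\end{enumerate}
\end{definition}

If $G$ has finite torsion, then it is tight exactly when it has finite rank: take $F$ of full rank containing the torsion subgroup.

\begin{lemma}\label{lem:tight}
$G$ is tight if and only if it has a finitely generated subgroup $F$ with the following property.
\begin{enumerate}
\item[(E)] For every finitely generated $F'\supseteq F$, there is a finitely generated $F''\supseteq F'$ such that every homomorphism $F''\to G$ fixing $F$ pointwise agrees on $F'$ with an automorphism of $G$.
\end{enumerate}
Any $F$ as in Definition \ref{def:tight} has this property.
\end{lemma}

\begin{proof}
Let $T_p$ be the $p$-component of $G$. Assume (a)--(c), and fix $F'$. A homomorphism $F''\to G$ fixing $F$ has the form $\id+\kappa$ with $\kappa:F''/F\to G$. We claim that, if $F''$ is large, then the restriction of $\kappa$ to $(F'/F)_p$ extends to $(G/F)_p$, with image in a subgroup of $T_p$ that has finite socle. Only finitely many $p$ are relevant.

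If $G[p]$ is finite, then the groups $\Hom(F''/F,T_p)$ form an inverse system of finite groups. Their images in $\Hom(F'/F,T_p)$ therefore stabilize at the image of the inverse limit. Otherwise, $(G/F)_p$ is a direct sum of cyclic groups by Pr\"ufer's theorem. We then let $F''/F$ contain a finite summand that contains $(F'/F)_p$, and extend by zero. This proves the claim.

We obtain an endomorphism $\lambda=\id+\kappa'$ of $G$ that agrees with the given map on $F'$, where $U=\kappa'(G)$ is torsion and each $U[N]$ is finite. If $\kappa'(x)$ has order $N$, then the $\lambda$-orbit of $x$ lies in the finite set $x+U[N]$. Hence $\lambda^{n!}$ converges pointwise to an idempotent endomorphism fixing $F$. By (b), this is the identity. So every element is $\lambda$-periodic, and $\lambda$ is an automorphism.

Conversely, assume (E). The saturation of $F$ in any $F''$ is a direct summand of $F''$. Projecting onto it shows that $G$ has the same rank as $F$, which is (a). A projection onto a proper summand containing $F$ would violate (E), so (b) holds.

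Suppose (c) fails at $p$. We first show that $G[p]$ has elements of arbitrarily large finite height. Let $t=p^hy\in G[p]$ have height exactly $h$. If $t\notin F+p^{h+1}G$, then $y$ generates a summand of $G/(F+p^{h+1}G)$ of order $p^{h+1}$. This gives a retraction $G\to\langle y\rangle$ killing $F$, contrary to (b). Hence $G[p]\cap p^{h+1}G$ has finite index in $G[p]\cap p^hG$ for every $h$. If the finite heights in $G[p]$ were bounded, some $p^NT_p$ would therefore be divisible with infinite socle. It would contain a Pr\"ufer group meeting $F$ trivially, and this would have a complement containing $F$, again contrary to (b).

Now let $x+F$ have order $p$ and infinite height in $G/F$, and let $F''$ witness (E) for $F+\langle x\rangle$. Choose $t=p^hy\in G[p]$ of finite height $h$, with $p^h\geq|F''/F|$. Since $\langle y\rangle$ is an injective $\Z/p^{h+1}$-module, there is $\kappa:F''/F\to\langle y\rangle$ with $\kappa(x)=t$. By (E), some automorphism fixes $F$ and sends $x$ to $x+t$. But there is $f\in F$ with $x+f\in p^{h+1}G$, while $x+t+f\notin p^{h+1}G$. This is a contradiction.
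\end{proof}

\section{Constructing computable isomorphisms}\label{sec:pos}

Let $P_0\subseteq K_*(A)$ be finite, and lift it to some $A_{m_0}$. A \emph{modulus} for $P_0$ assigns to each pair $(\bar c,\epsilon)$ an $m\geq m_0$ such that every $\phi:A_m\to A$ that agrees with $\pi$ on $P_0$ is within $\epsilon$ on $\bar c$ of $\alpha\pi$, for some automorphism $\alpha$ fixing $P_0$. If $P_0$ is as in Main Theorem \ref{mthm:cone}(3), then it has a modulus. Otherwise a sequence of counterexamples would be an approximate endomorphism violating (3).

The following is a form of Elliott's intertwining argument.

\begin{lemma}\label{lem:intertwine}
If $X$ computes $A^\#$, a modulus for $P_0$, and a second presentation $A^\dagger$, then $A^\#$ and $A^\dagger$ are $X$-computably isomorphic.
\end{lemma}

\begin{proof}
Fix representatives over $A^\dagger$ for the classes in $P_0$. Let $(y_s)$ list the rational points of $A^\dagger$, each infinitely often. We construct rational tuples $\bar b_s$ of $A^\dagger$, of increasing lengths $n_s$, and rationals $\epsilon_s>0$. We maintain that some automorphism $\alpha_s$ fixing $P_0$ satisfies $\norm{\alpha_s(a_i)-b_{s,i}}<\epsilon_s$ for $i<n_s$. Start with $n_0=0$ and $\epsilon_0=1$.

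At stage $s$, search for $n>n_s$, a positive $\epsilon\leq\epsilon_s/2$, a rational tuple $\bar b$ of length at least $n$, and a rational $*$-polynomial $q$ in $n$ variables, such that:
\begin{enumerate}
\item $\bar b$ defines a homomorphism $A_m\to A$ that agrees with $\pi$ on $P_0$, where $m$ is the value of the modulus at $((a_i)_{i<n},\epsilon)$;
\item $\norm{b_i-b_{s,i}}<\epsilon_s$ for $i<n_s$;
\item $\norm{q(\bar b)-y_s}<2^{-s}$ and $2\epsilon L<2^{-s}$, where $L$ is a Lipschitz constant for $q$ on contractions, computed from its coefficients.
\end{enumerate}
These conditions are $X$-c.e. To see that the search ends, choose $q$ with $q(\alpha_s(\bar a))$ close to $y_s$, then choose $n$ and $\epsilon$, and let $\bar b$ approximate a long initial segment of $(\alpha_s(a_i))_i$. Set $\bar b_{s+1}=(b_i)_{i<n}$ and $\epsilon_{s+1}=\epsilon$. The modulus provides $\alpha_{s+1}$.

By (2), $b_{s,i}$ converges to a point within $2\epsilon_s$ of it. So $(\alpha_s)$ converges pointwise to an isometric homomorphism that is $X$-computable from $A^\#$ to $A^\dagger$. By (3), its range is dense.
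\end{proof}

\begin{proposition}\label{prop:suff}
Condition (2) of Main Theorem \ref{mthm:cone} implies condition (3).
\end{proposition}

\begin{proof}
Let $P_0$ generate a graded subgroup $F\ni[1]$ of full rank whose two components satisfy (E); note that (E) passes to larger finitely generated subgroups. Let $(\phi_n)$ fix $P_0$.

We first show that $(\phi_n)$ preserves traces. If not, then along a subsequence there are a self-adjoint $a$ and extremal traces $\tau_n$ with $|\tau_n\phi_n(a)-\tau_n(a)|$ bounded below. Pass to a further subsequence on which $\tau_n\to\tau$ and $\tau_n\phi_n\to\sigma$ in $T(A_0)$. Then $\sigma$ factors through $A$, and $\sigma\neq\tau$. But $\sigma$ and $\tau$ agree on $F$, and hence on $K_0(A)$. This contradicts the Korovkin condition.

Given $\bar c$ and $\epsilon$, take $P$ from Corollary \ref{cor:local}. By (E), for large $n$ there is a graded automorphism of $K_*(A)$ that fixes $F$ and agrees with $\phi_{n*}$ on $\pi_*(P)$. It preserves $\rho$, because $F$ has full rank. By Fact \ref{fact:class}(2), it is induced by an automorphism $\beta_n$ acting trivially on traces. For large $n$, Corollary \ref{cor:local} applies to $\beta_n^{-1}\phi_n$, so $\phi_n$ is within $\epsilon$ of an automorphism on $\bar c$. A diagonal argument completes the proof.
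\end{proof}

\begin{theorem}\label{thm:relative}
Suppose that $A$ is computably presentable and that $K_*(A)$ has finite rank and finite torsion. Let $\res:T(A)\to\R^d$ be evaluation on finitely many classes spanning $K_0(A)\otimes\Q$. Suppose that some effectively closed set $Y\subseteq\R^d$ contains $\res(\partial_eT(A))$, and that each point of $Y$ has at most one preimage under $\res$. Then $A$ is relatively computably categorical.
\end{theorem}

\begin{proof}
Take $A^\#$ computable, and let $N$ be the exponent of the torsion subgroup. The group $K_*(A)/NK_*(A)$ is finite. Choose $P_0$ so that it generates a subgroup of full rank mapping onto this quotient, and so that it contains the classes defining $\res$. By Lemma \ref{lem:intertwine}, it suffices to compute a modulus for $P_0$.

Given $\bar c$ and $\epsilon$, compute $m$, $P$, $H$ and $\eta$ from Corollary \ref{cor:local}. We may add $P_0$ to $P$. Increase $m$ until, for each $g\in P$, we find equations
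\[
g=f+Ng',\qquad Mg'=f'\qquad\text{in }K_*(A_m),
\]
with $f,f'\in\langle P_0\rangle$ and $M\geq1$. If $\phi$ agrees with $\pi$ on $P_0$, then $\phi_*g'-\pi_*g'$ is torsion, so $\phi_*g=\pi_*g$.

Next, consider the pairs $(\sigma,\tau)\in T(A_m)^2$ such that $\res\sigma=\res\tau\in Y$ and $|\sigma(h)-\tau(h)|\geq\eta$ for some $h\in H$. They form a decreasing sequence of uniformly effectively compact sets with empty intersection. So we can find an $m$ for which there is no such pair. Applying this to $(\tau\phi,\tau\pi)$ for extremal $\tau\in T(A)$ gives $\norm{\widehat{\phi(h)}-\widehat{\pi(h)}}<\eta$ for $h\in H$. Thus this $m$ is a valid value of the modulus.
\end{proof}

\section{Constructing inequivalent presentations}\label{sec:neg}

\subsection{The priority framework}

Both of our constructions have the following form. Let $X$ compute $A^\#$. At each stage we have a finite \emph{current tuple} of rational points and finitely many \emph{promises}. A promise says that a given polynomial in the coordinates has norm in a given open rational interval. At stage $s$, we add true promises of length $2^{-s}$ for those of the first $s$ polynomials whose variables are present.

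A \emph{move} replaces the current tuple $\bar b$ by a rational tuple of the same length that keeps all promises. If $(\phi_n)$ is an approximate endomorphism and $n$ is large, then every rational tuple close enough to a unitary conjugate of $\phi_n(\bar b)$ is a move.

There are requirements $R_0,R_1,\ldots$. Each imposes a \emph{restraint}, which is an open ball around an initial segment of the tuple that moves of lower priority may not leave. List the rational points, each infinitely often. When $R_e$ is initialized, it appends the $e$-th point of this list and records the resulting tuple $\bar c$. It also chooses a positive $\delta\leq2^{-e}$ such that the $5\delta$-ball around $\bar c$ lies within all restraints of higher priority. All of its own restraints will keep these coordinates within $4\delta$ of $\bar c$. Whenever it acts, the requirements of lower priority are cancelled, and they are initialized again later.

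If every requirement acts finitely often, then the coordinates converge to a dense sequence in $A$. The promises show that this sequence is an $X$-computable presentation $A^\dagger$.

\subsection{Necessary conditions on a cone}

\begin{lemma}\label{lem:cone}
If $A$ is computably categorical on a cone, then there are a rational tuple $\bar c$ and a rational $\delta>0$ such that every approximate endomorphism with $\limsup_n\norm{\phi_n(\bar c)-\bar c}<\delta$ is asymptotic to automorphisms.
\end{lemma}

\begin{proof}
Suppose not. For a tuple $\bar w$, write $O(\bar w)$ for its $\Aut(A)$-orbit. After passing to subsequences, each pair $(\bar c,\delta)$ has an approximate endomorphism $(\phi_n)$ as in the statement, a rational tuple $\bar w$, and a rational $\epsilon\in(0,\delta)$, such that $d(\phi_n(\bar w),O(\bar w))>10\epsilon$ for all $n$. Let $X$ be any oracle that computes $A^\#$ and the assignment $(\bar c,\delta)\mapsto(\bar w,\epsilon)$, and that decides the inequalities $d(\bar y,O(\bar w))>s$ for rational $\bar y$, $\bar w$ and $s$. We build $A^\dagger$ so that the $e$-th $X$-algorithm does not give an isomorphism $A^\dagger\to A^\#$.

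On initialization, $R_e$ appends $\bar w$ as new coordinates $\bar z$, and restrains to the $\epsilon$-ball around $(\bar c,\bar w)$. It waits for the algorithm to output a tuple $\bar y$ that is claimed to be within $\epsilon$ of the image of $\bar z$. If $d(\bar y,O(\bar w))>3\epsilon$, it does nothing. Otherwise, it searches for a move whose first coordinates are within $3\delta$ of $\bar c$ and which satisfies $d(\bar z,O(\bar w))>8\epsilon$. Such a move is obtained by applying $\phi_n$, for large $n$, to the current tuple. It then restrains to the $\epsilon$-ball around the new tuple.

Each requirement acts at most once after its last initialization. An automorphism preserves distance to $O(\bar w)$. In either case, the distances from $\bar y$ and from the limiting $\bar z$ to $O(\bar w)$ differ by more than $\epsilon$. So $R_e$ is met. As $X$ can be taken arbitrarily high, $A$ is not computably categorical on a cone.
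\end{proof}

\begin{lemma}\label{lem:collapse}
Suppose that $\rho(K_0(A))$ spans a space of finite dimension $d$. Let $F\ni[1]$ be a finitely generated graded subgroup of $K_*(A)$. There is a trace-preserving approximate endomorphism fixing $F$ such that, for each finite subset of $K_*(A)$ and all large $n$, its image under $\phi_{n*}$ spans a group of rank at most $\rank F+d$.
\end{lemma}

\begin{proof}
Take $G_n\supseteq F$ as in Proposition \ref{prop:exist}. Write $G_n=F_n\oplus L_n$, where $F_n$ is the saturation of $F$ in $G_n$ and $L_n$ is graded and free. The closure of $\rho(K_0(A))$ has the form $\R^a\times\Z^b$ with $a+b=d$. So, for each $\epsilon>0$, some subgroup of $K_0(A)$ with $d$ generators has $\epsilon$-dense image in $\rho(K_0(A))$.

Let $\lambda_n$ be the identity on $F_n$ and zero on the odd part of $L_n$. Let it send a basis of the even part into such a subgroup, changing $\rho$ by at most $\epsilon_n$ on each basis element. If $\epsilon_n\to0$ fast enough, then Proposition \ref{prop:exist} applies with $\Phi_n=\id$.
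\end{proof}

\begin{theorem}\label{thm:nec}
If $A$ is computably categorical on a cone and is not exceptional, then $K_0(A)$ and $K_1(A)$ are tight and $A$ satisfies the Korovkin condition.
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:local} to the pair $(\bar c,\delta/2)$, where $\bar c$ and $\delta$ come from Lemma \ref{lem:cone}. We obtain a finitely generated graded subgroup $F\ni[1]$, a finite set $H\subseteq\Aff T(A)$, and $\eta>0$, such that every approximate endomorphism that fixes $F$ and eventually moves $H$ by less than $\eta$ is asymptotic to automorphisms. By Proposition \ref{prop:exist}, we have:
\begin{enumerate}
\item[$(\dagger)$] Let $(\lambda_n,\Phi_n)$ be as in Proposition \ref{prop:exist}, with $\lambda_n$ fixing $F$ and $\limsup_n\norm{\Phi_nh-h}<\eta$ for $h\in H$. Then there are automorphisms $\alpha_n$ with $\alpha_{n*}(g)=\lambda_n(g)$ for each $g$ and all large $n$, and with $\alpha_{n*}f-\Phi_nf\to0$ for each $f\in\Aff T(A)$.
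\end{enumerate}
We may enlarge $F$ freely.

\emph{Step 1: $K_1(A)$ is tight.} If (E) failed for $F\cap K_1(A)$, then a sequence of counterexamples, extended by the identity on $K_0(A)$, would contradict $(\dagger)$ with $\Phi_n=\id$.

\emph{Step 2: $K_0(A)$ has finite rank.} If $\rho(K_0(A))$ is discrete, then it has finite rank, because $A$ is not exceptional. The approximate endomorphism of Lemma \ref{lem:collapse} is then asymptotic to automorphisms, which bounds the rank of $K_*(A)$.

Suppose instead that $\rho(K_0(A))$ is not discrete and that $K_0(A)$ has infinite rank. Choose $g\in K_0(A)$ and a homomorphism $\omega:K_0(A)\to\Q$ that vanishes on $F\cap K_0(A)$ and has $\omega(g)=1$. Choose $N_n\geq1$ such that $N_n\omega$ is integer valued on $G_n\cap K_0(A)$. Choose $y_n\in K_0(A)$ with $0<\norm{\rho(N_ny_n)}<1/n$.

The orbit of $g$ under the automorphisms of $A$ fixing $F$ is $\rho$-bounded. So there is a largest integer $k_n$ such that $g+k_nN_ny_n$ lies in this orbit, say $g+k_nN_ny_n=\beta_{n*}(g)$. Apply $(\dagger)$ with $\Phi_n=\id$, with $\lambda_n=\id$ on $K_1$, and with
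\[
\lambda_n(x)=x+N_n\omega(x)\,\beta_{n*}^{-1}(y_n)
\]
on $K_0$. For large $n$, the automorphism $\beta_n\alpha_n$ fixes $F$ and sends $g$ to $g+(k_n+1)N_ny_n$. This contradicts the choice of $k_n$.

\emph{Step 3: $K_0(A)$ is tight.} Enlarge $F$ to have full rank. Every homomorphism into $K_0(A)$ that fixes $F\cap K_0(A)$ now preserves $\rho$, so the argument of Step 1 applies.

\emph{Step 4: the Korovkin condition.} We may assume $T=T(A)$ is nonempty. Let $V$ be the linear span of $\rho(K_0(A))$, which is finite-dimensional. Let $\res:T\to V^*$ be evaluation and set $S=\res(T)$. We identify $V$ with $\Aff(S)$. Fix $f\in\Aff T$ and $c>0$. For $\delta>0$, the function
\[
u_\delta(s)=\inf\{f(\sigma):\sigma\in T,\ \norm{\res\sigma-s}<\delta\}
\]
is bounded, convex and upper semicontinuous on $S$. We claim that there is a $\delta$ such that
\begin{equation}\label{eq:env}
e\in V\text{ and }e>u_\delta\text{ on }S\quad\Longrightarrow\quad f\leq e+c\text{ on }T.
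\end{equation}

If not, choose $e_n>u_{1/n}$ with $M_n=\max_T(f-e_n)>c$. The set
\[
\{(\tau,\sigma)\in T\times T:\norm{\res\sigma-\res\tau}<1/n,\ f(\sigma)<e_n(\tau)\}
\]
is open and convex, and its section over each $\tau$ is nonempty. The closures of these sections thus form a lower semicontinuous affine set-valued map on the Choquet simplex $T$. Lazar's selection theorem \cite{Lazar} says that such a map, with nonempty closed convex values in a Fr\'echet space, has a continuous affine selection. Since $T$ embeds affinely in $\ell^2$, we obtain a continuous affine $\gamma_n:T\to T$ with $\norm{\res\gamma_n(\tau)-\res\tau}\leq1/n$ for all $\tau$, and $f\circ\gamma_n\leq e_n$.

Fix $t\in(0,1)$ with $2t\norm{h}<\eta$ for $h\in H$. Apply $(\dagger)$ with $\lambda_n=\id$ and $\Phi_nx=(1-t)x+t\,x\circ\gamma_n$. For large $n$, the automorphism $\alpha_n$ fixes $F$, so it fixes $V$ pointwise. Therefore
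\[
M_n=\max_T(\alpha_{n*}f-e_n)\leq\max_T(\Phi_nf-e_n)+o(1)\leq(1-t)M_n+o(1).
\]
This contradicts $M_n>c$, and proves \eqref{eq:env}.

Let $Z=\res^{-1}(\partial_eS)$. At an extreme point of $S$, a bounded upper semicontinuous function equals the infimum of its strict affine majorants \cite[Proposition I.4.1]{Alfsen}. So \eqref{eq:env} gives $f(\tau)\leq f(\sigma)+c$ whenever $\tau\in Z$ and $\norm{\res\sigma-\res\tau}<\delta$. By continuity, the same inequality holds whenever $\tau\in\overline Z$ and $\res\sigma=\res\tau$. As $f$ and $c$ are arbitrary, each $\tau\in\overline Z$ is determined by $\res\tau$.

Finally, apply \eqref{eq:env} to constant functions $e$. Since $u_\delta$ is convex and $S$ is finite-dimensional,
\[
\max_Tf\leq\sup_Su_\delta+c=\sup_{\partial_eS}u_\delta+c\leq\sup_Zf+c.
\]
Hence $T$ is the closed convex hull of $Z$. By Milman's theorem, $\overline{\partial_eT}\subseteq\overline Z$.
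\end{proof}

\subsection{Infinite computable dimension}

\begin{theorem}\label{thm:dim}
Suppose that $A$ is computably presentable, that $\rho(K_0(A))$ spans a space of finite dimension $d$, and that $K_*(A)$ has finite torsion and infinite rank. Then $A$ has infinite computable dimension.
\end{theorem}

\begin{proof}
Given finitely many computable presentations $A^1,\ldots,A^l$, we build a computable presentation $A^\dagger$ that is not computably isomorphic to any of them. Take $A^\#$ computable and $X=\emptyset$. Requirement $R_e$ concerns one algorithm $\Psi$ and one $A^j$, and says that $\Psi$ is not an isomorphism $A^j\to A^\dagger$.

\emph{Initialization.} Compute $k$ from Theorem \ref{thm:unique} for $(\bar c,\delta)$. Let $\Omega$ be the set of tuples $(\bar c\,',\bar a\,')$ such that $\bar a\,'$ defines a homomorphism $\chi:A_k\to A$ with
\[
d_k(\chi,\pi)<1/k\qquad\text{and}\qquad\norm{\chi(\bar c)-\bar c\,'}<\delta.
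\]
This condition is open and unitarily invariant. It is also c.e.: the finitely many $\xi_j$ are ordinary $K$-classes of tensor products with fixed commutative algebras, and upper bounds on $\norm{\hat h}$ and $|y|$ are witnessed by approximations by commutators. Append an initial segment $\bar a$ of $(a_i)$ that is long enough to give $(\bar c,\bar a)\in\Omega$. Each tuple in $\Omega$ is unitarily conjugate to one whose first block is within $2\delta$ of $\bar c$. The restraints of $R_e$ will be balls inside $\Omega$ on which the first block stays within $3\delta$ of $\bar c$.

Let $F$ be generated by $[1]$ and $\pi_*(P)$, where $P$ comes from Lemma \ref{lem:correct} for $k$. We may take the elements of $P$ to be homogeneous. We can compute an integer $N>\rank F+d$. Let $(\phi_n)$ be given by Lemma \ref{lem:collapse}; it need not be computable. After composing with neutral automorphisms, Lemma \ref{lem:correct} lets us assume that $d_k(\phi_n,\pi)\to0$.

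We claim that $\phi_n$ sends any given tuple in $\Omega$ into $\Omega$ for large $n$. Let $\chi$ and $\chi_n$ be the homomorphisms defined by $\bar a\,'$ and $\phi_n(\bar a\,')$. Then $\chi_n$ is asymptotic to $\phi_n\circ\chi$. So $\chi_n$ eventually agrees with $\pi$ on $[p_i]$ and $\xi_i$ for $i\leq k$. If $[\chi(u_i)]=[\pi(u_i)]+\Th(f)$, then $|[\chi_n(u_i)]-[\phi_n(u_i)]-\Th(f)|\to0$, because $(\phi_n)$ preserves traces. Hence $\limsup_nd_k(\chi_n,\pi)\leq d_k(\chi,\pi)$, and the claim follows.

\emph{Strategy.} Enumerate the $N$-tuples of computable projections and unitaries over $A^j$. At each stage, the \emph{guess} is the first tuple whose classes have not yet been found to be linearly dependent. Dependence is c.e.\ and the rank is infinite, so the guess settles on an independent tuple.

Wait for $\Psi$ to output matrices $q_1,\ldots,q_N$ of polynomials that are claimed to be within $1/100$ of the images of the guess. Wait also until, at the current tuple, each $q_i$ is within $1/10$ of a projection or unitary, as appropriate. Then search for a move in $\Omega$, with first block within $2\delta$ of $\bar c$, at which the $q_i$ are still within $1/10$ of projections or unitaries and have linearly dependent classes. The search ends, since we can use a rational approximation to a unitary conjugate of $\phi_n(\bar b)$, where $\bar b$ is the current tuple and $n$ is large. Impose a restraint so small that these conditions hold on its closure. If the guess changes later, resume waiting, with the same $\bar c$, $\delta$, $\Omega$ and $N$.

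\emph{Verification.} After its last initialization, $R_e$ acts at most once for each guess, so it acts finitely often. If $\Psi$ were an isomorphism, then $R_e$ would eventually act for the final guess, because the current tuple converges. But then $\Psi$ would send $N$ independent classes to dependent ones.
\end{proof}

\section{The main theorems and examples}\label{sec:main}

\begin{proof}[Proof of Main Theorem \ref{mthm:eff}]
Theorem \ref{thm:relative}, with $Y=\R^d$, gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is immediate. If (3) fails, then Theorem \ref{thm:dim} shows that $A$ has infinite computable dimension.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm:cone}]
Theorem \ref{thm:nec} gives (1)$\Rightarrow$(2), and Proposition \ref{prop:suff} gives (2)$\Rightarrow$(3). For (3)$\Rightarrow$(1), apply Lemma \ref{lem:intertwine} above an oracle that computes $A^\#$ and a modulus.
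\end{proof}

The last two implications do not use that $A$ is not exceptional. The algebras in the following examples exist by Elliott's range theorem \cite{Elliott}: every pair of countable abelian groups, together with a metrizable Choquet simplex and a unital pairing, is the invariant of a classifiable algebra.

\begin{example}
Suppose $K_0(A)=\Z$ and $K_1(A)=0$. All traces agree on $K_0(A)$, so $A$ is computably categorical on a cone if and only if it has at most one trace.
\end{example}

\begin{example}
Let $Y\subseteq\R^n$ be nonempty and compact. Let $T(A)$ be the simplex of probability measures on $Y$, let $K_1(A)=0$, and let $K_0(A)=\Z^{n+2}$ be paired with traces through the functions $1,y_1,\ldots,y_n,|y|^2$. The point mass at $y_0$ is the only probability measure that annihilates $|y-y_0|^2$. So $A$ is computably categorical on a cone.

Conversely, if $A$ is computably categorical on a cone and is not exceptional, then $\overline{\partial_eT(A)}$ embeds in a Euclidean space. In particular, $T(A)$ cannot be the Poulsen simplex.
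\end{example}

\begin{example}\label{ex:exceptional}
Let $T(A)$ be the simplex of probability measures on the circle, let $K_1(A)=0$, and let $K_0(A)\subseteq C(\mathbb{T},\R)$ be generated by $1$, $\cos kx$ and $\sin kx$ for $k\geq1$. Nonzero elements have $L^2$-norm at least $2^{-1/2}$, so $A$ is exceptional. An approximate endomorphism fixing $1$, $\cos x$ and $\sin x$ preserves traces, by the argument in Proposition \ref{prop:suff}. By discreteness, it then fixes every class in $K_0(A)$. By Corollary \ref{cor:local}, it is asymptotic to automorphisms. Thus $A$ is computably categorical on a cone, although $K_0(A)$ has infinite rank.
\end{example}

\begin{question}
Is there a structural description of the exceptional algebras that are computably categorical on a cone?
\end{question}

\end{document}
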